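\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{Multi-Crossings and the Equilateral Stick Number of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stick number $s(K)$ is the least number of straight sticks needed to build the knot $K$. The equilateral stick number $s_=(K)$ is the least number needed when the sticks all have the same length. We prove that these invariants are different. By sending sticks through three multi-crossings each, we build $n^{(3-o(1))n}$ prime knots from at most $n$ sticks, whereas $n$ equal sticks produce at most $n^{(2+o(1))n}$ knots. It follows that almost all knots with $s(K)\le n$ satisfy $s_=(K)\ge(\frac32-o(1))n$. We also show that $s_=(K)\le 4s(K)$ for every knot.
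\end{abstract}
\maketitle

\section{Introduction}

One of the simplest ways to make a knot is to join straight sticks end to end. The fewest sticks that suffice for a knot $K$ is its {\em stick number} $s(K)$. If the sticks must all have the same length, as they do in the usual models of ring polymers, we obtain the {\em equilateral stick number} $s_=(K)$. Clearly $s(K)\le s_=(K)$, and it is a long-standing question whether equality always holds (see \cite{Book}, \cite{RS} and \cite{ES}). In this paper, we show that it does not. In fact, when knots are ordered by stick number, equality almost never holds.

Our construction uses the notion, from Adams \cite{Ad}, of {\em multi-crossings}, points in a projection through which many strands pass. For a stick, passing through a given multi-crossing is one condition, and a polygon has three degrees of freedom per stick. So we can hope to send each stick through three multi-crossings of our choosing. An equilateral polygon has only two degrees of freedom per stick. The work lies in showing that the knot type remembers nearly all of our choices.

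In Section 2, we build stick links with prescribed multi-crossings. A small loop around each multi-crossing records, through linking numbers, which components pass through it.

In Section 3, we join the components of such a link by knotted bands to obtain a prime knot. We show that the knot determines the linking numbers up to a small ambiguity.

In Section 4, we count. For large $n$, the number of knots with $s(K)\le n$ lies between $(cn/\log^2 n)^{3n}$ and $(Cn)^{3n}$, while the number with $s_=(K)\le n$ is at most $(Cn)^{2n}$. Throughout, $c$ and $C$ denote positive absolute constants that may change from one statement to the next.

In Section 5, we conclude that almost all knots with $s(K)\le n$ satisfy
$$s_=(K)>\frac{3n}{2}-\frac{4n\log\log n}{\log n}.$$
Moreover, almost all of them cannot be built from $n$ or fewer sticks without using more than $n/\log^7 n$ different lengths. We also prove that $s_=(K)\le 4s(K)$, so the largest possible gap between the two invariants has linear order. Since the argument is a count, it does not single out a particular knot with $s_=(K)>s(K)$.

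Earlier work on the question has been mostly computational. Rawdon and Scharein \cite{RS} found matching upper bounds for $s$ and $s_=$ for all but a few of the prime knots through ten crossings. Millett \cite{Mil} removed $8_{19}$ from their list of possible exceptions, and further searches appear in \cite{ES} and \cite{CRSS}. Kim, No and Oh \cite{KNO} bounded $s_=(K)$ by twice the crossing number plus two for nontrivial $K$. To my knowledge, it was not known whether any knot has $s_=(K)>s(K)$.

The plan of our count comes from combinatorial geometry. Upper bounds by sign patterns of polynomials were used by Goodman and Pollack \cite{GP}, and ours are a routine application of that method to the polygon spaces studied in \cite{Cal}. McDiarmid and M\"uller \cite{MM} showed that there are $n^{(3+o(1))n}$ labelled disk graphs but only $n^{(2+o(1))n}$ labelled unit disk graphs. Their lower bounds, like the general ones of Sauermann \cite{Sau}, use a few objects to locate the rest, as we do in Section 2. A knot, however, has no labelled parts, and Section 3 is needed to supply them. The invariant used there is a several-variable form of the $\eta$-function of Kojima and Yamasaki \cite{KY}.

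\section{Multi-crossings of stick links}

We begin by finding three quantities on each stick of a polygon that can be prescribed independently. Fix an odd integer $k\ge3$, and let $P_0$ be a regular $k$-gon in the $xy$-plane. Its $j$th side runs from the vertex $v_j$ to the vertex $v_{j+1}$ and has horizontal unit normal $\nu_j$.

Mark the points one quarter, one half and three quarters of the way along each side, and number these points $t=1,\dots,3k$. Center a square $Q_t$ at the $t$th point, perpendicular to the side. It is given by $|u|,|z|\le\epsilon$, where $u$ is measured along $\nu_j$ and $z$ is height. Take $\epsilon$ small enough that the squares are disjoint and each meets $P_0$ only at its center.

A $k$-gon is a point of $\R^{3k}$. Choose a neighborhood $U$ of $P_0$ in which every polygon is embedded and unknotted and meets each $Q_t$ exactly once, transversely, at a point with $|u|,|z|<\epsilon/2$. Define the {\em reading} of a point of $Q_t$ to be its $z$-coordinate if $Q_t$ is at the middle of a side, and its $u$-coordinate otherwise. For $P\in U$, let $f_t(P)$ be the reading of $P\cap Q_t$.

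\begin{lemma}\label{readings}
The image of $f=(f_1,\dots,f_{3k}):U\to\R^{3k}$ contains a cube $[-\rho,\rho]^{3k}$ with $0<\rho<\epsilon/2$.
\end{lemma}

\begin{proof}
The map $f$ is smooth near $P_0$, and $f(P_0)=0$. By the inverse function theorem, it is enough to show that its derivative at $P_0$ is injective.

Give each $v_j$ a velocity $\xi_j$. Consider the square a fraction $\theta$ of the way along side $j$. The velocity of the point where the polygon meets this square is the component of $(1-\theta)\xi_j+\theta\xi_{j+1}$ perpendicular to the side.

Suppose that all the readings have derivative zero. From $\theta=1/4$ and $\theta=3/4$, we obtain $\nu_j\cdot\xi_j=\nu_j\cdot\xi_{j+1}=0$. So each $\xi_j$ is perpendicular to both $\nu_{j-1}$ and $\nu_j$, and is therefore vertical. From $\theta=1/2$, we then obtain $\xi_{j+1}=-\xi_j$. Since $k$ is odd, every $\xi_j$ is zero.
\end{proof}

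Fix a positive integer $m$ and put $\delta=\rho/m$. By Lemma \ref{readings}, for every word $w\in\{1,\dots,m\}^{3k}$ there is a polygon $P_w\in U$ with $f(P_w)=\delta w$. The points of $Q_t$ with reading $a\delta$ form a segment. Looking along that segment, we see all the polygons with $w_t=a$ pass through a single point. So the word $w$ chooses three multi-crossings for each stick, two seen from above and one seen from the side.

For $1\le a\le m$, the points of $Q_t$ with reading within $\delta/3$ of $a\delta$ form a rectangle. We call its boundary the {\em gate} $G_{t,a}$. The $3km$ gates are disjoint unknots of four sticks each, one around each multi-crossing. The polygon $P_w$ pierces the rectangle once if $w_t=a$ and misses it otherwise. Hence
\begin{equation}\label{gate}
|\lk(P_w,G_{t,a})|=\begin{cases}1&\text{if } w_t=a,\\ 0&\text{if } w_t\ne a.\end{cases}
\end{equation}

\begin{defn}
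Let $L=A_1\cup\dots\cup A_r$ be a link with numbered components. Its {\em linking pattern} is the array of numbers $|\lk(A_i,A_j)|$ for $i\ne j$. We say that $L$ is {\em admissible} if $r\ge2$, every component is unknotted, and the graph that joins $i$ to $j$ whenever $\lk(A_i,A_j)\ne0$ is connected.
\end{defn}

\begin{thm}\label{links}
Let $k\ge3$ be odd and let $m,p\ge1$. There are $m^{3kp}$ admissible links with distinct linking patterns, each having $p+2m+3km$ components and made of $kp+14km$ sticks.
\end{thm}

\begin{proof}
Choose any list of $p$ words. Append to it the $2m$ words $(a,a,\dots,a)$ and $(1,a,\dots,a)$ for $1\le a\le m$. Take one polygon $P_w$ for each entry of the list, in order, followed by all the gates in a fixed order. Translating the polygons by small generic vectors makes them disjoint and preserves (\ref{gate}). The result is a link with unknotted components and $k(p+2m)+12km$ sticks.

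The appended polygons connect every gate to $G_{1,1}$ in the linking graph, and every polygon links some gate. So the link is admissible. By (\ref{gate}), its linking pattern determines the list, and there are $m^{3kp}$ lists.
\end{proof}

\section{From links to knots}

In this section, we turn an admissible link $L=A_1\cup\dots\cup A_r$ made of $N$ sticks into a knot, at the cost of a bounded number of sticks per component.

Pick a stick $\tau_i$ of each $A_i$, with direction $d_i$. Choose a linear height function that is not constant on any $\tau_i$. Far from $L$, place sticks $\sigma_1,\dots,\sigma_r$, each entirely above the one before, with $\sigma_i$ parallel to $\tau_i$. Join the top of each to the bottom of the next by a stick, and return from the top of $\sigma_r$ to the bottom of $\sigma_1$ along a generic descending arc of two sticks. This gives a polygon $A_0$ with $2r+1$ sticks. It has only one local maximum, so it is unknotted.

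Join the midpoint of $\sigma_i$ to the midpoint of $\tau_i$ by a generic arc of two sticks. These arcs are disjoint and meet $A_0\cup L$ only at their ends. Choose disjoint small round balls $B_i$ such that $B_i$ meets the $i$th arc in a diameter and misses everything else. Replace that diameter by a scaled copy of one fixed polygonal arc tied in a figure-eight knot, and call the whole resulting arc $\gamma_i$. Let $X_i$ be $B_i$ with a thin open tube around $\gamma_i$ removed. Then $X_i$ is homeomorphic to the exterior of the figure-eight knot.

After a small perturbation of $\gamma_i$, any two consecutive sticks of $\gamma_i$ together with $d_i$ are linearly independent. So for small $\eta>0$, the sets $\beta_i=\gamma_i+[0,\eta]d_i$ are disjoint embedded bands. The band $\beta_i$ runs through the $i$th tube and meets $A_0\cup L$ exactly in its two ends. Let $K=K(L)$ be the band sum of $A_0,A_1,\dots,A_r$ along these bands. If $h$ is the fixed number of sticks in each $\gamma_i$, then the number of sticks in $K$ is
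\begin{equation}\label{cost}
N+(2r+1)+2r+2hr\le N+Cr.
\end{equation}
Orient $K$, and orient each $A_i$ to agree with it.

Let $Y$ be $S^3$ with the interiors of the $X_i$ removed, so that $K\subset Y$. Let $D_i$ be a cross-sectional disk of the $i$th tube that meets $\beta_i$ in a single arc across the band. Plugging the tube in $X_i$ with a thickened copy of $D_i$ produces a ball. Hence $Y$ cut along the $D_i$ is $S^3$ with $r$ open balls removed, and in particular is simply connected. It follows that $\pi_1(Y)$ is free of rank $r$, and that $H_1(Y)$ has a basis $e_1,\dots,e_r$ dual to the disks. We take the positive direction through $D_i$ to be the direction of travel along $\beta_i$ from $A_0$ to $A_i$. Note that $e_i$ generates the image of $H_1(\partial X_i)$, so it is determined up to sign by $X_i$.

Let $Z=A_0\cup L\cup\beta_1\cup\dots\cup\beta_r$. Its fundamental group is generated by conjugates of the $A_i$, each of which misses the disks. So every loop in $Z$, including $K$, is null-homotopic in $Y$.

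Let $\widetilde Y$ be the cover of $Y$ with deck group $H_1(Y)$. Two disjoint null-homologous $1$-cycles in $\widetilde Y$ have a linking number, namely the intersection number of the second with any $2$-chain bounded by the first. The choice of chain does not matter, since the second cycle is null-homologous. Choose a lift $\widetilde K$ of $K$, and for nonzero $g\in H_1(Y)$ define
$$\lambda(g)=\lk(\widetilde K,g\widetilde K).$$
Up to an overall sign, the function $\lambda$ depends only on the pair $(Y,K)$.

\begin{lemma}\label{lambda}
For distinct $i,j\in\{1,\dots,r\}$, we have $\lambda(e_i-e_j)=\lk(A_i,A_j)$.
\end{lemma}

\begin{proof}
The set $Z$ lifts homeomorphically to a set $\widetilde Z$ containing $\widetilde K$, and the translates of $\widetilde Z$ are disjoint. Within $\widetilde Z$, the curve $\widetilde K$ is homologous to $\widetilde A_0+\dots+\widetilde A_r$. Therefore
$$\lambda(g)=\sum_{a,b=0}^r\lk(\widetilde A_a,g\widetilde A_b).$$

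The lifts of the disks cut $\widetilde Y$ into simply connected sheets, which we index by $H_1(Y)$ so that $\widetilde A_0$ lies in sheet $e_0=0$. Then $\widetilde A_a$ lies in sheet $e_a$, and $g\widetilde A_b$ lies in sheet $g+e_b$. Each of these curves bounds a $2$-chain in the interior of its own sheet. So a term vanishes unless $g=e_a-e_b$. In that case it equals $\lk(A_a,A_b)$, because the interior of the sheet projects homeomorphically into $S^3$. For $g=e_i-e_j$, the only such term has $(a,b)=(i,j)$.
\end{proof}

In the next two proofs we use the following observation. If $W\subset Y$ is connected and open, then a singular disk in $W$ lifts into a single component of the preimage of $W$. A deck transformation preserves that component only if it lies in the image of $H_1(W)$.

\begin{lemma}\label{tori}
The tori $\partial X_i$ are incompressible in $S^3-K$.
\end{lemma}

\begin{proof}
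Otherwise, an innermost disk argument gives a compressing disk $\Delta$ for some $\partial X_j$ whose interior misses all of the tori. Since $\partial X_j$ is incompressible in $X_j$, the disk lies in $Y-K$. Its boundary is essential on $\partial X_j$ and null-homologous in $Y$, so it is parallel to $\partial D_j$. Each $e_i$ is represented on $\partial X_i$, so $\Delta$ has intersection number $\pm1$ with $e_j$ and $0$ with the other $e_i$. Hence $Y-\Delta$ is connected, and every class carried by it has $j$th coordinate zero.

By van Kampen's theorem, $\pi_1(Y-\Delta)$ injects into $\pi_1(Y)$. So $K$ bounds a singular disk in $Y-\Delta$. By the observation, $\lambda(e_i-e_j)=0$ for all $i\ne j$. By Lemma \ref{lambda}, $A_j$ then links no other component of $L$, which contradicts admissibility.
\end{proof}

\begin{lemma}\label{prime}
The knot $K$ is prime.
\end{lemma}

\begin{proof}
By Lemma \ref{tori}, $K$ is nontrivial. Suppose that a sphere $S$ decomposes $K$ into two nontrivial summands. It meets the exterior of $K$ in an incompressible annulus, which we isotope to meet the tori minimally. Any piece of the annulus inside $X_i$ would be an essential annulus in $X_i$. There are none, since $X_i$ is hyperbolic. So $S\subset Y$, and $S$ cuts $Y$ into two pieces $Y_1$ and $Y_2$.

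Suppose first that each piece contains some of the tori. Close up the two arcs of $K$ with an arc $\alpha$ on $S$, and push the resulting knots $K_1$ and $K_2$ slightly into $Y_1$ and $Y_2$. Since $\pi_1(Y)=\pi_1(Y_1)*\pi_1(Y_2)$ and $K$ is null-homotopic, each $K_a$ is null-homotopic in $Y_a$. So a neighborhood of $K\cup\alpha$ lifts homeomorphically to $\widetilde Y$, and
$$\lambda(g)=\sum_{a,b=1}^2\lk(\widetilde K_a,g\widetilde K_b).$$
The terms with $a\ne b$ vanish. By the observation, the term with $a=b$ vanishes unless $g\in H_1(Y_a)$. Thus $\lambda(e_i-e_j)=0$ whenever $S$ separates $X_i$ from $X_j$. By Lemma \ref{lambda}, this contradicts the connectedness of the linking graph.

So $S$ bounds a ball in $Y$ that meets $K$ in a knotted arc. Lift this ball to the universal cover of $Y$, and let $\widehat K$ be the lift of $K$ that meets it. Both lie in a finite connected union of sheets. The sheets are punctured $3$-spheres, glued along boundary disks in the pattern of a tree. Their union is therefore a punctured $3$-sphere, and we cap it off to obtain $S^3$.

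In this $S^3$, the knot $\widehat K$ has a nontrivial summand. On the other hand, it meets exactly one lift of each $D_i$, and does so in two points. That disk, together with a disk in a capping ball, forms a sphere that splits off the summand $A_i$. Hence $\widehat K=A_0\#A_1\#\cdots\#A_r$, which is trivial. This is a contradiction.
\end{proof}

\begin{thm}\label{recover}
Let $K$ be a knot type with $s(K)\le n$. The admissible $r$-component links from which the construction above can produce $K$ have at most $(Cn^2)^r$ different linking patterns.
\end{thm}

\begin{proof}
We use the JSJ decomposition \cite[Theorem 1.9]{Hat}. In a compact irreducible orientable $3$-manifold, a minimal family of disjoint incompressible tori that cuts it into atoroidal and Seifert fibered pieces exists and is unique up to isotopy.

Suppose that $K=K(L)$. By Lemma \ref{tori}, we obtain a decomposition of the exterior of $K$ into such pieces by taking the $\partial X_i$ together with the JSJ tori of the manifold outside the $X_i$. That manifold has at least three boundary components, so no $\partial X_i$ is parallel to another torus of this family or to the boundary of the exterior. Also, the hyperbolic manifold $X_i$ cannot lie in a Seifert fibered piece. So no $\partial X_i$ is discarded when we pass to a minimal subfamily. That is, $X_1,\dots,X_r$ are pieces of the JSJ decomposition.

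Next we bound the number of JSJ pieces that are figure-eight knot exteriors. A generic projection of a polygon with at most $n$ sticks has fewer than $n^2$ crossings. The exterior of a knot can be triangulated with a number of tetrahedra linear in the number of crossings (see \cite{HLP}, or truncate and subdivide the octahedra described in \cite[Section 5]{Ad}). So the Gromov norm of the exterior of $K$ is at most $Cn^2$. This norm is the sum of the norms of the JSJ pieces \cite{So}, and a figure-eight knot exterior has norm $2$. Hence there are at most $Cn^2$ such pieces.

Given $K$, there are thus at most $(Cn^2)^r$ choices, up to isotopy, for the list $X_1,\dots,X_r$. Each determines the pair $(Y,K)$, and determines the basis $e_1,\dots,e_r$ up to $2^r$ choices of sign. By Lemma \ref{lambda}, these data determine the linking pattern.
\end{proof}

\section{Counting stick knots}

We now choose $k$, $m$ and $p$ so that nearly all of the sticks belong to the $p$ freely chosen polygons.

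\begin{thm}\label{lower}
For all sufficiently large $n$, there are at least $(cn/\log^2n)^{3n}$ prime knots with $s(K)\le n$.
\end{thm}

\begin{proof}
Let $k$ be the least odd integer with $k\ge\log n$, and let $m=\lfloor n/k^2\rfloor$, so that $km\le n/k$. Apply the construction of Section 3 to the links of Theorem \ref{links}. By (\ref{cost}), each resulting knot has at most $(k+C_1)p+C_1n/k$ sticks, for an absolute constant $C_1$. Let $p$ be the largest integer for which this is at most $n$. Then
$$kp=n-O(n/k)\qquad\text{and}\qquad r=p+2m+3km=O(n/k).$$
The knots are prime by Lemma \ref{prime}. By Theorem \ref{recover}, the number of distinct ones is at least
$$\frac{m^{3kp}}{(Cn^2)^r}\ \ge\ m^{3n}\,n^{-O(n/k)}\ =\ m^{3n}e^{-O(n)}.$$
Since $m\ge n/(2\log^2n)$ for large $n$, the result follows.
\end{proof}

For upper bounds, we use a theorem of Basu, Pollack and Roy \cite{BPR}. Let $V\subset\R^M$ be a real algebraic set of dimension at most $q$, defined by polynomials of degree at most $D$. Given $H$ further polynomials of degree at most $D$, partition $V$ according to whether each of them is positive, negative or zero. Then the total number of connected components of the parts is at most
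\begin{equation}\label{signs}
D(2D-1)^{M-1}\sum_{j=0}^{q}\binom{H}{j}4^j.
\end{equation}

\begin{thm}\label{upper}
Let $n\ge3$ and $1\le d\le n$.
\begin{enumerate}
\item At most $(Cn)^{3n}$ knots have $s(K)\le n$.
\item At most $d^n(Cn)^{2n+d}$ knots can be built from at most $n$ sticks of at most $d$ different lengths.
\item At most $(Cn)^{2n}$ knots have $s_=(K)\le n$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to treat polygons with exactly $n$ sticks, since summing over smaller numbers of sticks only changes $C$. Regard such a polygon as a point of $\R^{3n}$. It is embedded exactly when its sticks have positive length, adjacent sticks meet only in their common vertex, and nonadjacent sticks are disjoint.

Each of these conditions involves at most four vertices. By the Tarski--Seidenberg theorem, each is decided by the signs of a fixed finite list of polynomials in the coordinates of those vertices. So there are absolute integer constants $H_0\ge1$ and $D\ge2$ such that embeddedness is decided by the signs of $H=H_0n^2$ polynomials of degree at most $D$.

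Let $V\subset\R^{3n}$ be defined by equations of degree at most two and have dimension at most $q$, where $n\le q\le3n$. A component counted by (\ref{signs}) either consists entirely of embedded polygons or contains none. Knot type is locally constant on embedded $n$-gons, so each component carries at most one knot type. Since
$$\sum_{j=0}^q\binom Hj\le(eH/q)^q\le(eH_0n)^q,$$
at most $(Cn)^q$ knot types occur in $V$. Taking $V=\R^{3n}$ gives (1).

For (2), assign each stick one of $d$ colors, which can be done in $d^n$ ways. Let $V$ consist of the polygons whose first vertex is the origin and in which sticks of the same color have the same squared length. Such a polygon is a polynomial function of $n$ unit vectors and $d$ lengths. Hence $V$ has dimension at most $2n+d$, and (2) follows. Taking $d=1$ and enlarging $C$ gives (3).
\end{proof}

\section{Stick number and equilateral stick number}

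We say that {\em almost all} knots with $s(K)\le n$ have a property if the proportion of them that have it tends to $1$ as $n\to\infty$.

\begin{thm}\label{main}
Almost all knots with $s(K)\le n$, and almost all prime knots with $s(K)\le n$, satisfy
$$s_=(K)>\frac{3n}2-\frac{4n\log\log n}{\log n}.$$
In particular, for every $\epsilon>0$, infinitely many prime knots satisfy $s_=(K)>(\frac32-\epsilon)s(K)$.
\end{thm}

\begin{proof}
By Theorem \ref{lower}, the logarithm of the number of prime knots with $s(K)\le n$ is at least
\begin{equation}\label{total}
3n\log n-6n\log\log n-O(n).
\end{equation}
Let $N$ be the integer part of the right side of the inequality in the theorem. By Theorem \ref{upper}(3), the logarithm of the number of knots with $s_=(K)\le N$ is at most
$$2N\log(CN)\le 3n\log n-8n\log\log n+O(n).$$
So in either class, the proportion of exceptions is at most $e^{-2n\log\log n+O(n)}$, which tends to zero.
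\end{proof}

The same comparison shows that allowing a modest supply of different lengths does not close the gap.

\begin{corollary}
For almost all knots with $s(K)\le n$, every polygon with at most $n$ sticks that represents $K$ has sticks of more than $n/\log^7n$ different lengths.
\end{corollary}

\begin{proof}
Take $d=\lfloor n/\log^7n\rfloor$ in Theorem \ref{upper}(2). The logarithm of the number of exceptions is at most $3n\log n-7n\log\log n+O(n)$. Now compare with (\ref{total}).
\end{proof}

We finish by showing that the ratio of the two invariants is bounded.

\begin{thm}\label{four}
For every knot $K$, $s_=(K)\le4s(K)$.
\end{thm}

\begin{proof}
We may assume that $K$ is nontrivial. Represent it by a polygon $P$ with $s(K)$ sticks and no four vertices coplanar. Then the lines through two sticks meet only if the sticks are adjacent, and then only at their common vertex. Let $u_j$ be the unit direction of the $j$th stick. The $u_j$ are distinct.

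Choose unit vectors $w_j\perp u_j$ such that the segments $[u_j,u_j+w_j]$ are disjoint and $u_{j+1}$ is not in the span of $u_j$ and $w_j$. If we choose them one at a time, only finitely many vectors are excluded at each step. Note that $[u_j,u_j+w_j]$ meets the closed unit ball only at $u_j$.

Shrink $P$ toward the origin, and call its vertices $a_j$. Let $\Pi_j$ be the plane through $a_j$ spanned by $u_j$ and $w_j$. In it, let $T_j$ be the isosceles triangle with base $[a_j+u_j,a_{j+1}+u_j]$, two sides of length one, and apex $c_j$ on the side toward $w_j$. As $P$ shrinks, $T_j$ converges to $[u_j,u_j+w_j]$ and the segment $[a_j,a_{j+1}+u_j]$ converges to $[0,u_j]$. So once $P$ is small enough, the sets
$$S_j=[a_j,a_{j+1}+u_j]\cup T_j$$
are disjoint, except that $S_j$ and $S_{j+1}$ share the point $a_{j+1}$.

Within $\Pi_j$, rotate the point $a_j+u_j$ about $a_j$ through a small angle toward $w_j$, and call the result $b_j$. Move $c_j$ slightly within $\Pi_j$ so that it is at distance one from both $b_j$ and $a_{j+1}+u_j$. The path through
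$$a_j,\quad b_j,\quad c_j,\quad a_{j+1}+u_j,\quad a_{j+1}$$
consists of four unit sticks. Together with the $j$th stick of $P$, it bounds a disk $\Delta_j\subset\Pi_j$. This disk is the union of the thin triangle with vertices $a_j$, $b_j$, $a_{j+1}+u_j$ and a triangle close to $T_j$.

As the angle tends to zero, $\Delta_j$ converges to $S_j$. Also, since $u_{j+1}$ is transverse to $\Pi_j$, the thin triangle of $\Delta_{j+1}$ meets $\Pi_j$ only at $a_{j+1}$ when the angle is small. Hence for a small enough angle, the disks meet one another only at the shared vertices of $P$. Pushing each stick of $P$ across its disk is then an isotopy to a polygon of $4s(K)$ unit sticks.
\end{proof}

Theorems \ref{main} and \ref{four} together give
$$\frac32\le\limsup_{s(K)\to\infty}\frac{s_=(K)}{s(K)}\le4.$$
We do not know the exact value. The knots constructed in Section 3 are satellite knots, and it would also be interesting to find a hyperbolic knot, or an explicit small knot, on which the two invariants differ.

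\begin{thebibliography}{99}

\bibitem{Book} C. Adams, \emph{The Knot Book}, W. H. Freeman, New York, 1994.

\bibitem{Ad} C. Adams, \emph{Triple crossing number of knots and links}, J. Knot Theory Ramifications 22 (2013), 1350006; arXiv:1207.7332.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{On the Betti numbers of sign conditions}, Proc. Amer. Math. Soc. 133 (2005), 965--974.

\bibitem{Cal} J. A. Calvo, \emph{Geometric knot spaces and polygonal isotopy}, J. Knot Theory Ramifications 10 (2001), 245--267.

\bibitem{CRSS} J. Cantarella, A. Rechnitzer, H. Schumacher and C. Shonkwiler, \emph{New upper bounds for stick numbers}, preprint, 2025.

\bibitem{ES} T. D. Eddy and C. Shonkwiler, \emph{New stick number bounds from random sampling of confined polygons}, Exp. Math. 31 (2022).

\bibitem{GP} J. E. Goodman and R. Pollack, \emph{Upper bounds for configurations and polytopes in $\R^d$}, Discrete Comput. Geom. 1 (1986), 219--227.

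\bibitem{HLP} J. Hass, J. C. Lagarias and N. Pippenger, \emph{The computational complexity of knot and link problems}, J. ACM 46 (1999), 185--211.

\bibitem{Hat} A. Hatcher, \emph{Notes on Basic 3-Manifold Topology}, lecture notes.

\bibitem{KNO} H. Kim, S. No and S. Oh, \emph{Equilateral stick number of knots}, J. Knot Theory Ramifications 23 (2014).

\bibitem{KY} S. Kojima and M. Yamasaki, \emph{Some new invariants of links}, Invent. Math. 54 (1979), 213--228.

\bibitem{MM} C. McDiarmid and T. M\"uller, \emph{The number of disk graphs}, European J. Combin. 35 (2014), 413--431.

\bibitem{Mil} K. C. Millett, \emph{Physical knot theory: an introduction to the study of the influence of knotting on the spatial characteristics of polymers}, in Introductory Lectures on Knot Theory, World Scientific, 2012.

\bibitem{RS} E. J. Rawdon and R. G. Scharein, \emph{Upper bounds for equilateral stick numbers}, Contemp. Math. 304 (2002), 55--75.

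\bibitem{Sau} L. Sauermann, \emph{On the speed of algebraically defined graph classes}, Adv. Math. 380 (2021), 107593.

\bibitem{So} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981), 445--454.

\end{thebibliography}

\end{document}
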